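\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\M}{\mathrm{M}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Reg}{\tilde{\mathcal{R}}_{A,\mathfrak{E}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
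\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Semistable sheaves as quiver representations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maiorana identified moduli spaces of Gieseker-semistable sheaves on a surface
carrying a suitable exceptional collection with moduli spaces of quiver
representations. We give a short proof of this theorem, based on the projective
and injective representations of the quiver. The proof needs fewer hypotheses,
and it identifies the whole abelian categories of semistable objects.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Sheaves and linear data}
Descriptions of stable bundles on $\PP^2$ by matrices go back to Barth
\cite{Bar77}. Building on Beilinson's work \cite{Bei78}, Dr\'ezet and Le Potier
\cite{DLP85} matched the semistable torsion-free sheaves on $\PP^2$ with
semistable three-term complexes of a fixed shape. In the language of King
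\cite{Kin94}, these complexes are semistable representations of a quiver with
relations. Ohkawa \cite{Ohk10} later derived the correspondence from Bridgeland
stability conditions.

Maiorana \cite[Theorem 1.1]{Mai17} proved a version for surfaces with a full
strong exceptional collection of bundles. The representations of the quiver form
a heart $\cK$ in the derived category of the surface, and the problem is to
compare semistability in $\cK$ with semistability of sheaves. Most of the work
goes into controlling the cohomology sheaves $\cH^{\pm1}$ of objects of $\cK$.
In \cite[Proposition 4.5, Lemmas 4.6 and 4.7]{Mai17} this is done, following
\cite{FGIK16}, with maps to and from skyscraper sheaves, derived duality,
maximally destabilizing subobjects and an induction along a chain of quotients.
The method requires conditions on the subobjects and quotients in $\cK$ of every
shifted skyscraper sheaf.

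We replace all of these steps by one observation. Let $T$ be the sum of the
exceptional bundles. A representation is a quotient of a projective one and
embeds in an injective one. It follows that for \emph{every} $K\in\cK$ the sheaf
$\cH^1(K)$ is a quotient of copies of $T$, and $\cH^{-1}(K)$ embeds in copies of
$T\otimes\omega_X$. The stability weight therefore has a known sign on both
sheaves, and the comparison reduces to adding signs.

The observation itself is elementary tilting theory, and the remaining
ingredients have precedents. The vanishing of cohomology for semistable sheaves
is the classical one used in \cite{DLP85} and \cite[Lemma 4.4]{Mai17}. The
truncation in Proposition \ref{prop:KtoC} extends to complexes the argument
given for sheaves in \cite[Lemma 4.11]{Mai17}. For two hearts related by a
single tilt, a sign count like that of Proposition \ref{prop:CtoK} appears in Lo
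\cite[\S3]{Lo20}, generalizing Chindris \cite{Chi13}. Our two hearts are two
tilts apart; Brown and Shipman \cite{BS13} describe these tilts when the
skyscraper sheaves give stable representations.

\subsection{Outline of the paper}
Throughout, $X$ is a smooth irreducible complex projective surface with an ample
divisor $A$, and $(T_0,\dots,T_n)$ is a full strong exceptional collection of
vector bundles on $X$. We put $T=\bigoplus_iT_i$ and write $(Q,J)$ for the
associated quiver with relations. We fix a class $v\in K_0(X)$ of positive rank
and define
\begin{equation}\label{eq:nu}
\nu(w):=\rk w\cdot P_v-\rk v\cdot P_w\qquad(w\in K_0(X)),
\end{equation}
where $P_w(t)=\chi(w(tA))$ is the Hilbert polynomial. Polynomials are ordered by
their values at $t\gg0$. The class $v$ and the function $\nu$ translate into a
dimension vector $d^v$ and a weight $\theta_{\G,v}$ for $Q$, as recalled in
\S\ref{sec:prel}. In \S\ref{sec:main} we prove:

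\begin{theorem}\label{thm:main}
Suppose that
\begin{equation}\tag{$*$}\label{eq:star}
\begin{gathered}
\nu<0\ \text{ on the nonzero quotient sheaves of }T,\\
\nu>0\ \text{ on the nonzero subsheaves of }T\otimes\omega_X.
\end{gathered}
\end{equation}
Then there are isomorphisms
\[
\M^{\mathrm{ss}}_{X,A}(v)\simeq\M^{\mathrm{ss}}_{Q,J,\theta_{\G,v}}(d^v),\qquad
\M^{\mathrm{st}}_{X,A}(v)\simeq\M^{\mathrm{st}}_{Q,J,\theta_{\G,v}}(d^v),
\]
induced by isomorphisms of the moduli stacks. Condition \eqref{eq:star} holds
under the hypotheses of \cite[Theorem 1.1]{Mai17}.
\end{theorem}

When the $T_i$ are slope-semistable, \eqref{eq:star} follows from the
inequalities
\begin{equation}\label{eq:window}
\max_i\mu(T_i\otimes\omega_X)<\mu(v)<\min_i\mu(T_i),
\end{equation}
where $\mu=\deg_A/\rk$. So in examples there is nothing to check beyond slopes.
We illustrate this for $\PP^2$ in \S\ref{sec:P2}, and for all Hirzebruch
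surfaces, including $\PP^1\times\PP^1$, in \S\ref{sec:Fe}.

\section{Preliminaries}\label{sec:prel}

This section fixes notation and collects standard facts. All sheaves are
coherent. We write $\cC\subset D^b(X)$ for the category of sheaves and $\cH^j$
for the cohomology sheaves of a complex.

\subsection{Stability with respect to a weight}
Let $\mathcal A\subset D^b(X)$ be the heart of a bounded t-structure. Its short
exact sequences are the distinguished triangles with all three terms in
$\mathcal A$. As in \cite{Kin94}, an object $E\in\mathcal A$ is
\emph{$\nu$-semistable} if $\nu(E)=0$ and $\nu\geq0$ on its subobjects in
$\mathcal A$. It is \emph{$\nu$-stable} if in addition $E\neq0$ and $\nu>0$ on
its nonzero proper subobjects. We denote the full subcategory of
$\nu$-semistable objects by $\cS_\nu(\mathcal A)$.

If $E$ is $\nu$-semistable and $E'\subset E$ has $\nu(E')=0$, then $E'$ and
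$E/E'$ are $\nu$-semistable. Hence a nonzero $E\in\cS_\nu(\mathcal A)$ fails to
be stable exactly when there is a distinguished triangle $E'\to E\to E''$ with
$E',E''$ nonzero objects of $\cS_\nu(\mathcal A)$. In particular, the
subcategory $\cS_\nu(\mathcal A)\subset D^b(X)$ determines the stable objects.

\subsection{Semistable sheaves}
For $\rk w>0$ put $p_w=P_w/\rk w$, which is the reduced Hilbert polynomial up to
a fixed positive factor. Then
\begin{equation}\label{eq:nup}
\nu(w)=\rk v\,\rk w\,(p_v-p_w),
\end{equation}
while $\nu(\cF)=-\rk v\cdot P_\cF<0$ for a nonzero torsion sheaf $\cF$. So the
nonzero $\nu$-(semi)stable objects of $\cC$ are the torsion-free
Gieseker-(semi)stable sheaves $\cF$ with $p_\cF=p_v$. By Riemann--Roch,
\[
\nu(w)=t\,(\deg_Av\,\rk w-\deg_Aw\,\rk v)+\chi(v)\rk w-\chi(w)\rk v,
\]
so $\nu$ is the weight denoted by $\nu_{\G,v}$ in \cite{Mai17}.

\begin{definition}
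A sheaf lies \emph{above} $v$ if $\nu<0$ on its nonzero quotients. It lies
\emph{below} $v$ if $\nu>0$ on its nonzero subsheaves, and \emph{weakly below}
$v$ if $\nu\geq0$ on its subsheaves.
\end{definition}

Thus \eqref{eq:star} says that $T$ lies above $v$ and $T\otimes\omega_X$ lies
below $v$. Torsion sheaves lie above $v$. By \eqref{eq:nup}, a torsion-free
Gieseker-semistable sheaf $\cF$ lies above, below or weakly below $v$ when
$p_\cF>p_v$, $p_\cF<p_v$ or $p_\cF\leq p_v$, respectively.

\begin{lemma}\label{lem:sheaves}\leavevmode
\begin{enumerate}
\item All three properties are preserved by extensions. The first passes to
quotients, and the other two pass to subsheaves.
\item $\Hom(\cF,\cG)=0$ if $\cF$ lies above $v$ and $\cG$ lies weakly below $v$,
or if $\cF\in\cS_\nu(\cC)$ and $\cG$ lies below $v$.
\item Every sheaf $\cF$ has a subsheaf $\cG$ above $v$ such that $\cF/\cG$ lies
weakly below $v$.
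\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the additivity of $\nu$. In (2), the value of $\nu$ on a
nonzero image would satisfy two contradictory inequalities. For (3), recall that
the quotient of $\cF$ by its torsion has a Harder--Narasimhan filtration, whose
factors are torsion-free and Gieseker-semistable with strictly decreasing $p$
\cite[Theorem 1.3.4]{HL10}. Let $\cG\subset\cF$ be the preimage of the step
formed by the factors with $p>p_v$, and apply (1).
\end{proof}

\subsection{Exceptional sequences and quiver moduli}
Our collection is ordered so that $\Hom(T_i,T_j)=0$ for $i>j$. The
finite-dimensional right modules over $\Lambda=\End(T)$ are the representations
of $(Q,J)$. By \cite[Theorem 6.2]{Bon89} the functor
\[
\Psi=R\Hom(T,-)[1]\colon D^b(X)\longrightarrow D^b(\operatorname{mod}\Lambda)
\]
is an equivalence. It identifies $\operatorname{mod}\Lambda$ with the heart
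\[
\cK=\{K\in D^b(X)\mid\Ext^j(T,K)=0\text{ for all }j\neq1\}.
\]
It also induces an isomorphism $w\mapsto d^w=(-\chi(T_i,w))_i$ from
$K_0(X)=K_{\mathrm{num}}(X)$ to $\mathbb Z^{n+1}$. Define
$\theta_{\G,v}\in\mathbb Z[t]^{n+1}$ by $\theta_{\G,v}\cdot d^w=\nu(w)$. Then
the $\nu$-(semi)stable objects of $\cK$ of class $v$ correspond to the
$\theta_{\G,v}$-(semi)stable representations of dimension vector $d^v$.

The moduli spaces in Theorem \ref{thm:main} are the schemes corepresenting the
functors of flat families of (semi)stable sheaves of class $v$
\cite[Theorem 4.3.4]{HL10} and of (semi)stable representations of dimension
vector $d^v$ \cite[\S5]{Kin94}. King's construction uses an integral weight. To
obtain one, evaluate $\theta_{\G,v}$ at a large integer; this preserves its sign
on the finitely many dimension vectors $0\leq d\leq d^v$.

\subsection{Families}\label{sec:families}
Let $S=\Spec B$ be of finite type over $\mathbb C$. We need two standard results.
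\begin{enumerate}
\item[(F1)] Let $Y$ be projective over $S$ and let $U$ be a tilting bundle on
$Y$, that is, a vector bundle without higher self-extensions which generates the
derived category of quasi-coherent sheaves. Then $R\Hom(U,-)$ is an equivalence
from $D^b(Y)$ to the bounded derived category of finitely generated right
$\End(U)$-modules \cite[Theorem 7.6]{HVdB07}; see also \cite[\S2.2]{Kar17}.
\item[(F2)] Let $Y$ be flat and of finite type over $S$. An object of $D^b(Y)$
is an $S$-flat sheaf if and only if its derived restrictions to the fibres over
closed points are concentrated in degree $0$ \cite[Lemma 3.31]{Huy06}.
\end{enumerate}

\section{Comparison of Gieseker stability and quiver stability}\label{sec:main}

In \S\S\ref{sec:outer}--\ref{sec:KtoC} we assume \eqref{eq:star}.

\subsection{The outer cohomology sheaves}\label{sec:outer}

\begin{lemma}\label{lem:key}
Let $K$ be any object of $\cK$. Then $\cH^j(K)=0$ for $|j|>1$, the sheaf
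$\cH^1(K)$ lies above $v$, and the sheaf $\cH^{-1}(K)$ lies below $v$.
\end{lemma}

\begin{proof}
We have $\Psi(T[-1])=\Lambda$, and Serre duality gives
$\Psi(T\otimes\omega_X[1])\simeq\Lambda^*$, the dual of the left regular module.
Every finite-dimensional module is a quotient of copies of $\Lambda$ and embeds
in copies of $\Lambda^*$. So for some $m$ there are an epimorphism and a
monomorphism in $\cK$
\begin{equation}\label{eq:projinj}
T^{\oplus m}[-1]\twoheadrightarrow K,\qquad
K\hookrightarrow(T\otimes\omega_X)^{\oplus m}[1].
\end{equation}
Since $\cK$ is the extension closure of finitely many simple objects, only
finitely many functors $\cH^j$ are nonzero on $\cK$. Let $\cH^a$ be the lowest
and $\cH^b$ the highest. By the long exact sequence, $\cH^b\colon\cK\to\cC$
preserves epimorphisms and $\cH^a\colon\cK\to\cC$ preserves monomorphisms. As
\eqref{eq:projinj} is available for every $K$, this forces $b=1$ and $a=-1$, and
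it gives
\[
T^{\oplus m}\twoheadrightarrow\cH^1(K),\qquad
\cH^{-1}(K)\hookrightarrow(T\otimes\omega_X)^{\oplus m}.
\]
Now apply \eqref{eq:star} and Lemma \ref{lem:sheaves}(1).
\end{proof}

\subsection{From sheaves to representations}

\begin{proposition}\label{prop:CtoK}
$\cS_\nu(\cC)\subset\cS_\nu(\cK)$.
\end{proposition}

\begin{proof}
Let $\cF\in\cS_\nu(\cC)$. By Lemma \ref{lem:sheaves}(2), both $\Hom(T,\cF)$ and
$\Ext^2(T,\cF)=\Hom(\cF,T\otimes\omega_X)^*$ vanish, so $\cF\in\cK$. Let
$0\to K'\to\cF\to K''\to0$ be exact in $\cK$. The long exact sequence of
cohomology sheaves shows that $\cH^{-1}(K')=0$ and that
\[
0\longrightarrow\cH^{-1}(K'')\longrightarrow\cH^0(K')
\overset{f}{\longrightarrow}\cF
\]
is exact. Therefore
\[
\nu(K')=\nu(\im f)+\nu(\cH^{-1}(K''))-\nu(\cH^1(K')).
\]
Here $\nu(\im f)\geq0$ because $\cF$ is semistable, while
$\nu(\cH^{-1}(K''))\geq0\geq\nu(\cH^1(K'))$ by Lemma \ref{lem:key}. So
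$\nu(K')\geq0$.
\end{proof}

\subsection{From representations to sheaves}\label{sec:KtoC}

\begin{proposition}\label{prop:KtoC}
$\cS_\nu(\cK)\subset\cS_\nu(\cC)$.
\end{proposition}

\begin{proof}
Let $K\in\cS_\nu(\cK)$ and abbreviate $\cH^j=\cH^j(K)$. By Lemma
\ref{lem:sheaves}(3), choose $\cG\subset\cH^0$ above $v$ with $\cH^0/\cG$ weakly
below $v$. Represent $K$ by a bounded complex of sheaves, and let $Z$ be the
preimage of $\cG$ in $\ker(K^0\to K^1)$. Consider the subcomplex and the
quotient complex
\[
K'=(\cdots\to K^{-1}\to Z\to0),\qquad K''=(0\to K^0/Z\to K^1\to\cdots).
\]
The cohomology sheaves of $K'$ are $\cH^{-1}$ and $\cG$, in degrees $-1$ and
$0$. Those of $K''$ are $\cH^0/\cG$ and $\cH^1$, in degrees $0$ and $1$.

By Lemma \ref{lem:sheaves}(2), we have
$\Ext^2(T,\cG)=\Hom(\cG,T\otimes\omega_X)^*=0$ and $\Hom(T,\cH^0/\cG)=0$. Since
$\Ext^j(T,-)$ vanishes on sheaves unless $0\leq j\leq2$, it follows that
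\[
\Ext^j(T,K')=0\ \text{ for }j\geq2,\qquad\Ext^j(T,K'')=0\ \text{ for }j\leq0.
\]
As $K\in\cK$, the long exact sequence of the triangle $K'\to K\to K''$ now gives
$\Ext^j(T,K')=0$ for $j\leq0$ and $\Ext^j(T,K'')=0$ for $j\geq2$. Thus $K'$ and
$K''$ belong to $\cK$, so $K'$ is a subobject of $K$ in $\cK$ and
\[
0\leq\nu(K')=\nu(\cG)-\nu(\cH^{-1}).
\]
But $\cG$ lies above $v$, and $\cH^{-1}$ lies below $v$ by Lemma \ref{lem:key}.
Hence $\cG=\cH^{-1}=0$. In particular $\cH^0$ lies weakly below $v$, and
$\nu(K)=0$ gives
\[
\nu(\cH^1)=\nu(\cH^0)\geq0.
\]
Since $\cH^1$ lies above $v$, it is zero too. So $K$ is a sheaf which lies
weakly below $v$ and has $\nu(K)=0$, as required.
\end{proof}

\subsection{Conclusions}
The two propositions give $\cS_\nu(\cC)=\cS_\nu(\cK)$, and this subcategory
determines the stable objects of both hearts. We have proved:

\begin{theorem}\label{thm:cat}
Assume \eqref{eq:star}. Then $\cC$ and $\cK$ have the same $\nu$-semistable
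objects and the same $\nu$-stable objects. Thus $\Psi$ is an equivalence from
the category of torsion-free Gieseker-semistable sheaves $\cF$ with $p_\cF=p_v$,
together with $0$, to the category of all $\theta_{\G,v}$-semistable
representations of $(Q,J)$.
\end{theorem}

The passage to moduli is the usual one (compare \cite[Proposition 4.4]{Ohk10},
\cite[\S7.3]{BCZ17} and \cite{Kar17}). We include it for completeness.

\begin{corollary}\label{cor:moduli}
Assume \eqref{eq:star}. The moduli stack of Gieseker-(semi)stable sheaves of
class $v$ is isomorphic to the moduli stack of $\theta_{\G,v}$-(semi)stable
representations of $(Q,J)$ of dimension vector $d^v$. The same holds for the
moduli spaces.
\end{corollary}

\begin{proof}
Let $S=\Spec B$ be of finite type. The projection $X\times S\to X$ is flat and
affine, so the pullback $T_S$ of $T$ is a tilting bundle, with endomorphism ring
$\Lambda\otimes B$. By (F1) we get an equivalence
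\[
\Psi_S=R\Hom(T_S,-)[1]\colon D^b(X\times S)\longrightarrow
D^b(\operatorname{mod}(\Lambda\otimes B)).
\]
It commutes with derived base change in $S$, because $X\times S\to S$ is flat.
By (F2) for $Y=X\times S$, the flat families of (semi)stable sheaves of class
$v$ are the objects on the left whose derived closed fibres are such sheaves. By
(F2) for $Y=S$, the flat families of (semi)stable representations of dimension
vector $d^v$ are the objects on the right whose derived closed fibres are such
representations. Theorem \ref{thm:cat} says that these two conditions on fibres
correspond under $\Psi$. So $\Psi_S$ identifies the groupoids of families,
compatibly with pullback. This gives the isomorphisms of stacks, and hence of
the schemes corepresenting them.
\end{proof}

It remains to compare hypotheses. In \cite{Mai17} our collection is denoted by
${}^\vee\mathfrak E$. It is assumed there that the $T_i$ are
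Gieseker-semistable, and that each object of $\cK$ is represented by a complex
of bundles in degrees $-1,0,1$. The theorem is stated for $v$ in the region
$\Reg$ of classes of positive rank satisfying the following conditions.
\begin{enumerate}
\item[(M1)] $p_{T_i\otimes\omega_X}<p_v<p_{T_i}$ for all $i$.
\item[(M2)] For all $x\in X$, we have $\nu>0$ on the nonzero subobjects of
$\cO_x[-1]$ in $\cK$.
\item[(M3)] For all $x\in X$, every quotient $N$ of $\cO_x[-1]$ in $\cK$ with
$\deg_AN=\mu(v)\rk N$ has $\cH^{-1}(N)=0$.
\end{enumerate}
If the $T_i\otimes\omega_X$ are also Gieseker-semistable, as they are in all the
applications in \cite{Mai17}, then (M1) alone is equivalent to \eqref{eq:star}.
In general, twisting preserves slope semistability but need not preserve
Gieseker semistability. The next lemma deals with the resulting borderline case.

\begin{lemma}\label{lem:region}
If the $T_i$ are Gieseker-semistable and \textup{(M1)} and \textup{(M3)} hold,
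then \eqref{eq:star} holds.
\end{lemma}

\begin{proof}
By (M1), $T$ lies above $v$. Let $k$ be the largest index for which $\mu(T_k)$
is maximal. The bundles $T_i\otimes\omega_X$ are slope-semistable, so it
suffices to show that $\mu(T_k\otimes\omega_X)<\mu(v)$. The weak inequality
follows from (M1).

We have $\Hom(T_k,T_j)=0$ for $j<k$ by exceptionality, and for $j>k$ by
semistability. Put $N=T_k\otimes\omega_X[1]\in\cK$. Then
$\Psi(N)\simeq\Hom(T_k,T)^*$ is one-dimensional, so $N$ is simple in $\cK$.
Since $\Hom(\cO_x[-1],N)\simeq\Hom(T_k,\cO_x)^*\neq0$, the object $N$ is a
quotient of $\cO_x[-1]$. As $\cH^{-1}(N)\neq0$, condition (M3) excludes
$\mu(T_k\otimes\omega_X)=\mu(v)$.
\end{proof}

Corollary \ref{cor:moduli} and Lemma \ref{lem:region} prove Theorem
\ref{thm:main}. Together with Theorem \ref{thm:cat}, they also give the
categorical and stack-theoretic statements
\cite[Theorem 4.14 and Corollary 4.15]{Mai17} for every $v\in\Reg$. Neither (M2)
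nor the assumption on three-term complexes has been used.

\section{Application to \texorpdfstring{$\PP^2$}{P2}}\label{sec:P2}

Let $A$ be a line and $\tau$ the tangent bundle. The full strong collection
$(\cO(1),\tau,\cO(2))$ consists of slope-stable bundles of slopes $1,\frac32,2$.
Since $\omega_X=\cO(-3)$, condition \eqref{eq:window} becomes $|\mu(v)|<1$. For
the collection $(\cO,\cO(1),\cO(2))$, condition \eqref{eq:star} becomes
$p_{\cO(-1)}<p_v<p_{\cO}$. With these two choices, Theorems \ref{thm:main} and
\ref{thm:cat} give \cite[Theorems 5.1 and 5.3--5.5]{Mai17}. The second choice is
the correspondence of Dr\'ezet and Le Potier.

\section{Application to Hirzebruch surfaces}\label{sec:Fe}

Let $\pi\colon X=\mathbb F_e\to\PP^1$ be a Hirzebruch surface, $e\geq0$. Let $F$
be a fibre, $E$ a section with $E^2=-e$, and $H=E+eF$. For $k\in\mathbb Z$
consider the collection
\begin{equation}\label{eq:Fe}
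\bigl(\cO,\ \cO(F),\ \cO(H),\ \cO(H+F)\bigr)\otimes\cO(kF).
\end{equation}
It is full and exceptional, because $D^b(X)$ has the semiorthogonal
decomposition $\langle\pi^*D^b(\PP^1),\pi^*D^b(\PP^1)\otimes\cO(H)\rangle$
\cite{Orl92}. It is strong, because $R\pi_*\cO=\cO$ and
$R\pi_*\cO(H)=\cO\oplus\cO(e)$, so that $\cO(F)$, $\cO(H)$ and $\cO(H\pm F)$
have no higher cohomology.

\begin{corollary}
Let $A$ be any ample divisor on $\mathbb F_e$ and $v$ any class of positive
rank. Then the conclusions of Theorems \ref{thm:main} and \ref{thm:cat} hold for
the collection \eqref{eq:Fe} with $k=\lfloor\mu(v)/(F\cdot A)\rfloor+1$.
\end{corollary}

\begin{proof}
The first bundle of \eqref{eq:Fe} has the smallest slope and the last has the
largest. Since $\cO(H+F)\otimes\omega_X=\cO(-E-F)$, condition \eqref{eq:window}
reads
\[
(k-1)\,F\cdot A-E\cdot A<\mu(v)<k\,F\cdot A.
\]
This holds for the stated $k$ because $E\cdot A>0$.
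\end{proof}

\begin{remark}
For $e=0$ and $k=1$, the collection \eqref{eq:Fe} is that of
\cite[\S6]{Mai17}, and Theorem \ref{thm:main} in the range \eqref{eq:window} is
\cite[Theorem 6.1]{Mai17}. An equivalence of abelian categories is not obtained
there, because of the possibility of nonzero semistable objects of $\cK$ with
zero Hilbert polynomial. Theorem \ref{thm:cat} shows that $\cS_\nu(\cK)$
contains no such objects.
\end{remark}

\end{document}
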